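\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\be}{\mathbf{e}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{From zero-range processes to cross-diffusion systems:\\ triangular case without product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We establish the diffusive hydrodynamic limit of multi-species zero-range processes with triangular rates, in any dimension and for any number of species. These processes are neither reversible nor attractive, and their invariant measures are not explicit. The interaction may be arbitrarily strong, and the number of particles per site stays of order one. We classify the stationary states and prove that all limit points of the empirical densities solve the associated cross-diffusion system. The whole sequence converges for rates of power growth and for the two-species triangular rates of Shigesada--Kawasaki--Teramoto type. The proof combines a coupling argument with a localized duality estimate, which replaces the two-blocks estimate.
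\end{abstract}

\section{Introduction}
The zero-range process goes back to Spitzer \cite{spitzer}. In its version with $I$ species, each site $x$ of the discrete torus $\T_N^d=(\Z/N\Z)^d$ carries a vector $\eta(x)\in\N^I$ of occupation numbers, and the generator is
\begin{equation}\label{eq:gen}
L_Nf(\eta)=\sum_{i=1}^I\sum_{x\in\T_N^d}\sum_{|e|=1} g_i(\eta(x))\big[f(\eta^{i,x,x+e})-f(\eta)\big].
\end{equation}
Here $\eta^{i,x,y}$ is obtained from $\eta$ by moving one particle of species $i$ from $x$ to $y$. When space is divided by $N$ and time is accelerated by $N^2$, the densities are expected to solve a cross-diffusion system
\begin{equation}\label{eq:pde}
\partial_t u_i-\Delta\big[\Phi_i(u_1,\dots,u_I)\big]=0,\qquad 1\le i\le I.
\end{equation}
The basic example is the dispersal rule of Shigesada, Kawasaki and Teramoto (SKT) \cite{skt}, for which $g_i(n)=n_i(d_i+\sum_j a_{ij}n_j)$.

For one species this limit is classical. It follows from the entropy method \cite{gpv} or from the relative entropy method \cite{yau}, see \cite{kl}. Both rely on an explicit family of invariant measures. For several species, Gro\ss kinsky and Spohn \cite{gs} and Evans and Hanney \cite{eh} found the condition under which these measures are products:
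\begin{equation}\label{eq:gs}
g_i(n)\,g_j(n-\be_i)=g_j(n)\,g_i(n-\be_j)\qquad (i\neq j,\ n_i,n_j\ge1),
\end{equation}
where $(\be_i)$ is the canonical basis. It is also the condition for reversibility. The results on scaling limits that we know of all assume it, in particular the hydrodynamic limit of Dirr, Stamatakis and Zimmer \cite{dsz} and the fluctuation theorem of \cite{bfs}. However, \eqref{eq:gs} is very restrictive, and it fails for generic SKT rates. The problem is to prove a hydrodynamic limit without it.

The existing derivations of SKT systems avoid this problem by letting each individual interact with a diverging number of others. This is done through non-local or moderate interactions in \cite{fm,moussa,cdhj}, and through large populations on each site in \cite{ddd,bmm}. Correlations then disappear in the limit. Two other lines of work do without explicit invariant measures. Bahadoran, Guiol, Ravishankar and Saada \cite{bgrs} treat attractive systems with one conservation law, on the line and in the Euler scaling. Deuschel, Guo and Ram\'irez \cite{dgr} treat a single walker in a stationary, time-dependent balanced environment.

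\medskip

We solve the problem for \emph{triangular} rates,
\[
g_1=g_1(n_1),\qquad g_2=g_2(n_1,n_2),\qquad\dots,\qquad g_I=g_I(n_1,\dots,n_I),
\]
where each $g_i$ increases with $n_i$. Its dependence on the previous species need not be small, bounded or monotone. For such rates and $j<i$, condition \eqref{eq:gs} reduces to $g_i(n)=g_i(n-\be_j)$. It therefore fails \emph{as soon as two species interact}, and the process is then not attractive either. The fully coupled case is not settled here.

The proof has two parts. We first show that a stationary evolution on $\Z^d$ is a deterministic function of its densities and of the Poisson clocks that drive it. This defines the fluxes $\Phi_i$. We use the ordering argument of Liggett \cite{liggett} and Andjel \cite{andjel}, one species at a time, together with the gluing of Yamada and Watanabe \cite{yw}. Funaki and Spohn \cite{fs} also used a dynamical coupling to classify the stationary states needed for a hydrodynamic limit.

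We must then exclude oscillations of the densities between the microscopic and the macroscopic scales. No Dirichlet form is available for this. We use instead the $\mathrm H^{-1}$ estimate, known in reaction--diffusion theory as the duality lemma of Pierre and Schmitt \cite{ps}. Varadhan \cite{varadhan} and Suzuki and Uchiyama \cite{su} used estimates of this type for reversible models with one species. From Moussa \cite{moussa} we borrow the scheme in which duality gives strong compactness for each equation of a triangular system in turn. Our fluxes are merely integrable, so we need a local form of the estimate. We obtain it by running the heat flow on both the density and the flux, a device which also appears in \cite{lmmnsz}.

\medskip

Section~\ref{sec:state} contains the statements. Section~\ref{sec:stat} is devoted to the stationary dynamics and Section~\ref{sec:proof} to the hydrodynamic limit. Section~\ref{sec:com} discusses what remains open. A compactness lemma is proved in the Appendix.

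\section{Notations and main results}\label{sec:state}
\subsection{Notations}
We fix $d,I\ge1$ and $T>0$, and we set $\N=\{0,1,\dots\}$, $\T^d=\R^d/\Z^d$ and $Q_T=[0,T]\times\T^d$. We write $\Lambda_\ell=\{-\ell,\dots,\ell\}^d$. The space $\mathcal M$ of finite non-negative measures on $\T^d$ carries the weak topology. Constants denoted by $C$ never depend on $N$.

Throughout the paper the rates $g_i:\N^I\to\R_+$ satisfy the following assumptions.
\begin{itemize}
\item[(H1)] $g_i(n)$ depends only on $n_1,\dots,n_i$ and vanishes when $n_i=0$. There is $\lambda>0$ such that $g_i(n+\be_i)-g_i(n)\ge\lambda$ for all $n$.
\item[(H2)] For every $K$ there is $C_K$ such that $g_i(n)\le C_K\big(1+\sum_{j<i}g_j(n)\big)$ whenever $n_i\le K$.
\end{itemize}
In particular $g_i(n)\ge\lambda n_i$. There is no upper restriction on the growth of $g_i$ in $n_i$. Both assumptions hold for the triangular SKT rates
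\begin{equation}\label{eq:skt}
g_i(n)=n_i\,p_i(n),\qquad p_i(n)=d_i+\sum_{j\le i}a_{ij}n_j,\qquad d_i>0,\quad a_{ij}\ge0.
\end{equation}

Let $\eta^N(s,x)$ be the Markov chain generated by \eqref{eq:gen}. The empirical densities and fluxes are
\[
\pi_i^N(t)=\frac1{N^d}\sum_x\eta_i^N(N^2t,x)\,\delta_{x/N},\qquad
\gamma_i^N(t)=\frac1{N^d}\sum_x g_i(\eta^N(N^2t,x))\,\delta_{x/N}.
\]
The initial configurations are deterministic and satisfy
\begin{equation}\label{eq:init}
\sup_N\frac1{N^d}\sum_x|\eta^N(0,x)|^2<\infty,\qquad \pi_i^N(0)\longrightarrow u_i^0\,\dd x\ \text{ in }\mathcal M.
\end{equation}
A \emph{weak solution} of \eqref{eq:pde} is a map $u:Q_T\to\R_+^I$ such that $u_i$, $\Phi_i(u)$ and $u_i\Phi_i(u)$ are integrable and, for all $\ffi\in\mathcal C^\infty(\T^d)$ and a.e.\ $t$,
\begin{equation}\label{eq:weak}
\int_{\T^d}u_i(t)\ffi=\int_{\T^d}u_i^0\ffi+\int_0^t\!\!\int_{\T^d}\Phi_i(u)\Delta\ffi .
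\end{equation}
We identify $u_i$ with the continuous $\mathcal M$-valued path defined by the right-hand side.

\subsection{Statements}
\begin{thm}\label{thm:hydro}
Assume \textnormal{(H1)--(H2)}. There is a continuous map $\Phi:\R_+^I\to\R_+^I$, depending only on $d$ and on the rates, with the following property. Under \eqref{eq:init}, the laws of $\pi^N$ are tight in the Skorokhod space $D([0,T];\mathcal M^I)$, and every limit point is concentrated on weak solutions of \eqref{eq:pde} with initial datum $u^0$.
\end{thm}

The next result describes $\Phi$. A \emph{stationary solution} is an evolution on $\Z^d$, driven by Poisson clocks, whose law is invariant under the shifts of space and time. See Definition~\ref{def:stat} for the precise meaning.

\begin{thm}\label{thm:stat}
Assume \textnormal{(H1)--(H2)}. For each $\rho\in\R_+^I$ there is a stationary solution with density $\rho$, unique in law. It is a measurable function of the clocks and it is spatially ergodic. Every stationary solution is a mixture of these.

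Let $\nu_\rho$ be its law at time $0$, and let $\Phi_i(\rho)=\nu_\rho[g_i(\eta(0))]$. Then $\rho\mapsto\nu_\rho$ is weakly continuous. The function $\Phi_i$ is continuous, depends only on $\rho_1,\dots,\rho_i$, and satisfies
\begin{gather}
\Phi_i(\rho+h\be_i)-\Phi_i(\rho)\ge\lambda h\qquad(h\ge0),\label{eq:mono}\\
\nu_\rho\big[\eta_i(0)\,g_i(\eta(0))\big]\le(1+\rho_i)\,\Phi_i(\rho).\label{eq:sum}
\end{gather}
\end{thm}

In the main examples the limit is unique, which gives a law of large numbers and local equilibrium.

\begin{cor}\label{cor:lln}
In the setting of Theorem~\ref{thm:hydro}, assume one of the following:
\begin{itemize}
\item[(a)] there are $m\ge1$ and $c,C>0$ such that $c\,n_i^m\le g_i(n)\le C(1+|n|)^m$ for all $i$ and $n$;
\item[(b)] $I=2$, the rates are given by \eqref{eq:skt}, and $u_1^0$ is bounded.
\end{itemize}
Then \eqref{eq:pde} has exactly one weak solution $u$, and $\pi^N\to u$ in probability, uniformly on $[0,T]$. Moreover, for every bounded local function $f$ and every $\ffi\in\mathcal C^0(Q_T)$,
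\begin{equation}\label{eq:loceq}
\int_0^T\frac1{N^d}\sum_x\ffi(t,x/N)\,f\big(\eta^N(N^2t,x+\cdot)\big)\,\dd t\longrightarrow\int_{Q_T}\ffi\;\nu_{u}[f]
\end{equation}
in probability.
\end{cor}

\begin{remark}
Case (a) with $m=1$ covers bounded rates per particle. With $m=2$ it covers \eqref{eq:skt} for any number of species, when all the $a_{ii}$ are positive. Case (b) requires no self-diffusion.
\end{remark}
\begin{remark}
The initial data need not be close to local equilibrium. By conditioning, Corollary~\ref{cor:lln} extends to random data for which the bound and the convergence in \eqref{eq:init} hold in probability.
\end{remark}

The fluxes are not explicit, but they approach those of the SKT system when the populations are large.

\begin{Propo}\label{propo:skt}
For $K\ge1$, let $\Phi^K$ be the flux associated with the rates $n_i\,p_i(n/K)$, with $p_i$ as in \eqref{eq:skt}. Then, uniformly for $\rho$ in bounded sets,
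\[
K^{-1}\Phi_i^K(K\rho)=\rho_i\,p_i(\rho)+O(1/K).
\]
\end{Propo}

\section{The stationary dynamics}\label{sec:stat}
\subsection{Generic estimates}
We start with the discrete duality identity.

\begin{lem}\label{lem:dual}
Let $\kappa$ be an even probability on $\T_N^d$. Let $G$ be the solution with zero mean of $\sum_{|e|=1}(G-G(\cdot+e))=\kappa-N^{-d}$. Set
\[
\mathcal Q(\eta)=\sum_{x,y}G(x-y)\eta_i(x)\eta_i(y),\qquad \bar\rho_i=N^{-d}\sum_x\eta_i(x).
\]
Then
\[
L_N\mathcal Q=-2\sum_xg_i(\eta(x))\Big[(\kappa*\eta_i)(x)-\bar\rho_i-\kappa(0)+N^{-d}\Big].
\]
If the Fourier coefficients of $\kappa$ are non-negative, then $0\le\mathcal Q\le CN^2\sum_x\eta_i(x)^2$, where $C$ depends only on $d$.
\end{lem}
\begin{proof}
The function $G$ is even. A jump of species $i$ from $x$ to $x+e$ therefore changes $\mathcal Q$ by
\[
2\big[(G*\eta_i)(x+e)-(G*\eta_i)(x)\big]+2\big[G(0)-G(e)\big].
\]
Summing over $e$ gives the identity. For the last claim, the Fourier coefficients of $\kappa$ lie in $[0,1]$, and the non-zero eigenvalues of minus the discrete Laplacian are at least $C^{-1}N^{-2}$.
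\end{proof}

\begin{lem}\label{lem:ui}
Fix $A\ge1$. Consider a family of $\N^I$-valued random variables $n$ such that
\[
\E[n_ig_i(n)]\le A\big(1+\E g_i(n)\big)<\infty\qquad\text{for all }i.
\]
Then the expectations $\E[n_ig_i(n)]$ are bounded over the family, and the variables $g_i(n)$ and $n_i$ are uniformly integrable.
\end{lem}
\begin{proof}
We argue by induction on $i$. By (H2),
\[
g_i\le K^{-1}n_ig_i+C_K\Big(1+\sum_{j<i}g_j\Big).
\]
Taking $K\ge2A$ bounds $\E g_i$, and hence $\E[n_ig_i]$. For arbitrary $K$, the same inequality dominates $g_i$ by a term of mean $O(1/K)$ plus a uniformly integrable term. So $g_i$ is uniformly integrable, and so is $n_i\le g_i/\lambda$.
\end{proof}

\subsection{Stationary solutions}
The \emph{clocks} form a Poisson process $\omega$ of points $(i,x,e,s,v)$. Here $i$ is a species, $x\in\Z^d$ a site, $e$ a unit vector of $\Z^d$, $s\in\R$ a time and $v\in\R_+$ a mark. The intensity is the counting measure in $(i,x,e)$ times $\dd s\,\dd v$. Given a trajectory $\eta$, a point is \emph{active} if $v\le g_i(\eta(s-,x))$. We construct the chain \eqref{eq:gen} from such clocks on the torus, by moving a particle of species $i$ from $x$ to $x+e$ at each active point.

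\begin{definition}\label{def:stat}
A \textsf{stationary solution} is a random pair $(\eta,\omega)$, where $\omega$ is as above and each $\eta(\cdot,x)$, $x\in\Z^d$, is a c\`adl\`ag path from $\R$ to $\N^I$, such that:
\begin{itemize}
\item[(i)] the law of $(\eta,\omega)$ is invariant under the shifts of $\R\times\Z^d$, and $\E g_i(\eta(0,0))<\infty$ for all $i$;
\item[(ii)] for each $s$, the part of $\omega$ after time $s$ is independent of $(\eta,\omega)$ up to time $s$;
\item[(iii)] each active point $(i,x,e,s,v)$ moves a particle of species $i$ from $x$ to $x+e$ at time $s$, and $\eta$ has no other jumps.
\end{itemize}
\end{definition}

By (ii), the compensation formula applies: active points of type $(i,x,e)$ occur with intensity $g_i(\eta(s,x))\,\dd s$. By the ergodic theorem, the \emph{density}
\[
\hat\rho=\lim_{\ell\to\infty}|\Lambda_\ell|^{-1}\sum_{x\in\Lambda_\ell}\eta(s,x)
\]
exists almost surely and in $\mathrm L^1$. The mean number of jumps across the boundary of $\Lambda_\ell$ per unit time is $O(\ell^{d-1})$, so $\hat\rho$ does not depend on $s$, up to null sets. Thus $\hat\rho$ is shift invariant, and it is determined by the past of any given time. Conditioning on $\hat\rho$ therefore preserves (i)--(iii). Every stationary solution is consequently a mixture of stationary solutions with deterministic densities.

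Let $\mathcal R\subset\R_+^I$ be the set of deterministic densities which occur. We will see that $\mathcal R=\R_+^I$.

Two stationary solutions can be \emph{glued}: we realize them with the same $\omega$, and make $\eta$ and $\eta'$ conditionally independent given $\omega$. The triple $(\eta,\eta',\omega)$ is shift invariant. Property (ii) says that the conditional law of $\eta$ up to time $s$, given $\omega$, depends only on $\omega$ up to time $s$. This remains true for a product of conditional laws, so the triple satisfies (ii) as well.

\begin{Propo}\label{propo:comp}
Glue two stationary solutions with deterministic densities $\rho$ and $\rho'$. If $\rho_j=\rho_j'$ for $j<i$ and $\rho_i\le\rho_i'$, then almost surely $\eta_j=\eta_j'$ for $j<i$, and $\eta_i\le\eta_i'$.
\end{Propo}
\begin{proof}
By induction on $i$, we may assume that $\eta_j=\eta'_j$ for $j<i$. Set
\[
D=\eta_i'-\eta_i,\qquad c=|g_i(\eta')-g_i(\eta)|.
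\]
By (H1), the difference $g_i(\eta')-g_i(\eta)$ has the sign of $D$, and $c\ge\lambda|D|$. The field $D$ changes only at points which are active for exactly one of the two solutions. For each $(x,e)$ these points occur at rate $c(x)$, and they transfer one unit, with the sign of $D(x)$, from $x$ to $x+e$.

Such a transfer lowers $|D(x)|$ by one. It raises $|D(x+e)|$ by one, except when $D(x)D(x+e)<0$, in which case it lowers it by one. Since $\E|D(s,0)|$ is constant in $s$ and $\E c(s,x)$ is finite and constant in $(s,x)$, we get
\[
\sum_{|e|=1}\E\big[c(0,e)\mathbf 1_{D(0,e)D(0,0)<0}\big]=0 .
\]
By stationarity and right-continuity, this proves the case $k=1$ of the following claim: almost surely, $D(s,x)D(s,y)\ge0$ for all $s$ and all $|x-y|_1\le k$.

Assume the claim for some $k\ge1$. Let $|x-y|_1=k+1$, and choose a neighbour $x'$ of $x$ with $|x'-y|_1=k$. Whenever $D(x)D(y)<0$, the claim forces $D(x')=0$. A transfer from $x$ to $x'$ would then produce $D(x')D(y)<0$, which is excluded. So the mean number of such transfers is zero, that is,
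\[
\E\big[c(0,x)\mathbf 1_{D(0,x)D(0,y)<0}\big]=0.
\]
Since $c\ge\lambda|D|$, the claim holds for $k+1$.

Hence $D(0,\cdot)$ almost surely has a single sign, and the spatial average of $|D(0,\cdot)|$ equals $\rho_i'-\rho_i$. It follows that $\E|D(0,0)|=\E D(0,0)$, so $D\ge0$. If $\rho_i=\rho_i'$ we get $D=0$, which continues the induction.
\end{proof}

Taking $\rho=\rho'$ gives $\eta=\eta'$. The stationary solution with density $\rho\in\mathcal R$ is therefore unique in law. Its conditional law given $\omega$ is a Dirac mass, because two conditionally independent copies coincide. It is thus a shift-equivariant function of $\omega$. Since the clocks of different sites are independent, it is spatially ergodic.

We can now define $\nu_\rho$ and $\Phi(\rho)$ for $\rho\in\mathcal R$. Proposition~\ref{propo:comp} and (H1) show that $\Phi_i$ depends only on $\rho_1,\dots,\rho_i$, and that
\begin{equation}\label{eq:mono2}
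(\rho_i-\rho_i')\big(\Phi_i(\rho)-\Phi_i(\rho')\big)\ge\lambda(\rho_i-\rho_i')^2\qquad\text{if }\rho_j=\rho'_j\text{ for all }j<i.
\end{equation}
For an arbitrary stationary solution, $\hat\rho\in\mathcal R$ almost surely, and the conditional law of $\eta(0,\cdot)$ given $\hat\rho$ is $\nu_{\hat\rho}$. So, for every integrable local function $f$,
\begin{equation}\label{eq:erg}
|\Lambda_\ell|^{-1}\sum_{x\in\Lambda_\ell}f(\eta(0,x+\cdot))\longrightarrow\nu_{\hat\rho}[f]\qquad\text{a.s.\ and in }\mathrm L^1 .
\end{equation}

\begin{lem}\label{lem:dirac}
Let $\mu$ be a probability carried by $\mathcal R$, for which $\Phi$ is integrable. If
\[
\int\rho_i\Phi_i\,\dd\mu\le\int\rho_i\,\dd\mu\int\Phi_i\,\dd\mu\qquad\text{for all }i,
\]
then $\mu$ is a Dirac mass.
\end{lem}
\begin{proof}
Suppose that $\rho_1,\dots,\rho_{i-1}$ are $\mu$-a.s.\ constant, and integrate \eqref{eq:mono2} against $\mu\otimes\mu$. The left-hand side is non-positive by assumption, so $\rho_i$ is constant too.
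\end{proof}

\subsection{Existence and continuity}
We construct stationary solutions as limits. Consider a chain \eqref{eq:gen} run on a time interval $[0,S]$. We \emph{recentre} it by extending it periodically to $\Z^d$ and moving the origin to an independent uniform point of $[0,S]\times\T_N^d$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:lim}
Let $(\eta^k)_k$ be either a sequence of stationary solutions, or a sequence of recentred chains with $N_k\to\infty$ and $S_k\to\infty$. Assume that the variables $g_i(\eta^k(0,0))$ are uniformly integrable. Then the laws of $\eta^k(0,\cdot)$ are tight, and each limit point is the law at time $0$ of a stationary solution.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Fix $\rho\in\R_+^I$. The chain with $\lfloor\rho_iN^d\rfloor$ particles of species $i$ has finitely many states. It has an invariant probability, which we may take translation invariant by averaging. Under this probability $L_N\mathcal Q$ has mean zero. We apply Lemma~\ref{lem:dual} with $\kappa$ uniform on $\Lambda_\ell$, and obtain for $2\ell<N$
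\begin{equation}\label{eq:corr}
\E\Big[g_i(\eta(0))\,|\Lambda_\ell|^{-1}\sum_{x\in\Lambda_\ell}\eta_i(x)\Big]\le\big(\rho_i+|\Lambda_\ell|^{-1}\big)\,\E g_i(\eta(0)).
\end{equation}
The case $\ell=0$ and Lemma~\ref{lem:ui} give uniform integrability. Lemma~\ref{lem:lim} then provides a stationary solution with $\E\hat\rho=\rho$. By Fatou's lemma it satisfies \eqref{eq:corr} at time $0$, for every $\ell$. Letting $\ell\to\infty$, with Fatou's lemma again, we find
\[
\E[\hat\rho_i\Phi_i(\hat\rho)]\le\E\hat\rho_i\;\E\Phi_i(\hat\rho).
\]
Lemma~\ref{lem:dirac} gives $\hat\rho=\rho$. Hence $\mathcal R=\R_+^I$, and $\nu_\rho$ satisfies \eqref{eq:corr}. The case $\ell=0$ is \eqref{eq:sum}, while \eqref{eq:mono} follows from \eqref{eq:mono2}.

Finally, let $\rho^k\to\rho$. By \eqref{eq:sum} and Lemma~\ref{lem:ui}, Lemma~\ref{lem:lim} applies to the corresponding stationary solutions. Each limit point has mean $\rho$ and satisfies \eqref{eq:corr}, so it equals $\nu_\rho$ by the argument above. Thus $\nu_{\rho^k}\to\nu_\rho$, and uniform integrability gives $\Phi(\rho^k)\to\Phi(\rho)$.
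\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Limit points}\label{subsec:lim}
Let $Z=(\tau,\xi)$ be uniform on $Q_T$ and independent of the chain. The configuration seen from $Z$ is
\[
\zeta^N(y)=\eta^N\big(N^2\tau,\lfloor N\xi\rfloor+y\big),\qquad y\in\Z^d .
\]
Let $\kappa$ be an even probability on $\T_N^d$ with non-negative Fourier coefficients. Dynkin's formula on $[0,N^2T]$, Lemma~\ref{lem:dual} and \eqref{eq:init} give
\begin{equation}\label{eq:apriori}
\E\big[g_i(\zeta^N(0))\,(\kappa*\zeta_i^N)(0)\big]\le C\big(1+\E g_i(\zeta^N(0))\big),
\end{equation}
with $C$ independent of $\kappa$. We take $\kappa=\delta_0$ and apply Lemma~\ref{lem:ui}. The variables $g_i(\zeta^N(0))$ are then uniformly integrable, and the right-hand side of \eqref{eq:apriori} is bounded. We regard $\gamma_i^N$ as the measure $\gamma_i^N(t)\,\dd t$ on $Q_T$. Its mass is $T$ times a conditional expectation of $g_i(\zeta^N(0))$, so these masses are uniformly integrable too.

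Write $\Delta_Nf=N^2\sum_{|e|=1}(f(\cdot+e/N)-f)$. For smooth $\ffi$, the process
\begin{equation}\label{eq:mart}
\langle\pi_i^N(t),\ffi\rangle-\langle\pi_i^N(0),\ffi\rangle-\int_0^t\langle\gamma_i^N(t'),\Delta_N\ffi\rangle\,\dd t'
\end{equation}
is a martingale with variance $O(N^{-d})$. Moreover, for all $\delta,V>0$,
\[
\E\sup_{0\le t_2-t_1\le\delta}\gamma_i^N\big([t_1,t_2]\times\T^d\big)\le V\delta+T\,\E\big(g_i(\zeta^N(0))-V\big)^+ .
\]
Hence $\pi^N$ is tight, and its limit points have continuous paths.

Set $\Xi^N=(\pi^N,\gamma^N)$. From any subsequence we extract a further one along which $(Z,\Xi^N,\zeta^N)$ converges in law to some $(Z,\Xi,\zeta)$, with $\Xi=(\pi,\gamma)$. The variables $Z$ and $\Xi$ are independent. By Lemma~\ref{lem:lim}, $\zeta$ is distributed as a stationary solution at time $0$. It therefore has a density $\hat\rho$ and satisfies \eqref{eq:erg}. Let $\mu_z$ be the conditional law of $\hat\rho$ given $\Xi$ and $Z=z$. We define three random functions on $Q_T$, measurable with respect to $\Xi$:
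\[
u_i(z)=\int\rho_i\,\dd\mu_z,\qquad w_i(z)=\int\Phi_i\,\dd\mu_z,\qquad q_i(z)=\int\rho_i\Phi_i\,\dd\mu_z .
\]

Shifting $\zeta^N$ by $y$ amounts to moving $\xi$ by $y/N$. Hence the law of $\zeta$ given $(Z,\Xi)$ is translation invariant, and \eqref{eq:erg} yields
\[
\E[\zeta_i(0)\mid Z,\Xi]=u_i(Z),\qquad \E[g_i(\zeta(0))\mid Z,\Xi]=w_i(Z).
\]
For bounded continuous $\Theta$ and $\ffi$, uniform integrability lets us pass to the limit in
\[
\E\big[\Theta(\Xi^N)\langle\gamma_i^N,\ffi\rangle\big]=T\,\E\big[\Theta(\Xi^N)\ffi(Z)g_i(\zeta^N(0))\big]+o(1).
\]
This shows that $\gamma_i=w_i\,\dd z$. In the same way, $\pi_i(t)\,\dd t=u_i\,\dd z$. By \eqref{eq:mart}, almost surely,
\begin{equation}\label{eq:uw}
\langle\pi_i(t),\ffi\rangle=\int_{\T^d}u_i^0\ffi+\int_0^t\!\!\int_{\T^d}w_i\Delta\ffi\qquad\text{for all }t\text{ and all smooth }\ffi .
\end{equation}
It remains to prove that $w=\Phi(u)$.

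\subsection{A local duality estimate}
\begin{lem}\label{lem:key}
Almost surely, $q_i\in\mathrm L^1(Q_T)$ and $q_i\le u_iw_i$ almost everywhere.
\end{lem}
\begin{proof}
We drop the index $i$. Let $H_r(x)=(4\pi r)^{-d/2}\exp(-|x|^2/4r)$, and let $h_r$ be its periodization. For $|y|\le\sqrt r$ one has $|\nabla^jH_r(x+y)|\le C_jr^{-j/2}H_{2r}(x)$. Consequently, for $N^{-2}\le r\le1$,
\begin{equation}\label{eq:heat}
\begin{gathered}
h_r\le Ch_{2r}\le Cr^{-d/2},\qquad |(\Delta_N-\Delta)h_r|\le CN^{-2}r^{-2}h_{2r},\\
|\nabla h_r|+N|h_r(\cdot+e/N)-h_r|\le Cr^{-1/2}h_{2r}.
\end{gathered}
\end{equation}
Set $U_r=h_r*\pi^N(t)$ and $W_r=h_r*\gamma^N(t)$, so that $0\le\lambda U_r\le W_r$. For $r\ge N^{-2}$, the kernel $x\mapsto N^{-d}h_{2r}(x/N)$ on $\T_N^d$ is even, has bounded mass, and has non-negative Fourier coefficients. From \eqref{eq:apriori} and \eqref{eq:init} we deduce, for such $r$,
\begin{equation}\label{eq:global}
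\E\int_{Q_T}U_rW_r\le C,\qquad\int_{\T^d}U_r(0)^2\le C .
\end{equation}

Fix $z_0=(t_0,x_0)\in Q_T$ and $\ep,\delta\in(0,1/2)$. Let $\psi$ be the periodization in $x$ of $\exp(-|t-t_0|/\ep^2-|x-x_0|/\ep)$. It satisfies
\[
\psi\le Ce^{-|t-t_0|/\ep^2},\qquad|\partial_t\psi|\le\psi/\ep^2,\qquad|\nabla\psi|\le\psi/\ep.
\]
We shall compare the values of
\[
J(r)=\int_{Q_T}\psi\,U_rW_r
\]
at a microscopic scale and at the macroscopic scale $R=\delta^2\ep^2$.

\medskip
\noindent\emph{Step 1: a differential inequality in $r$.} Both $U_r$ and $W_r$ solve the heat equation in the variable $r$. An integration by parts gives
\[
J'(r)=2\int_{Q_T}\psi\,U_r\Delta W_r+\int_{Q_T}\nabla\psi\cdot(U_r\nabla W_r-W_r\nabla U_r).
\]
On the other hand, Dynkin's formula for $\int_{\T^d}\psi U_r^2$, which is non-negative at time $T$, gives
\[
0\le\int_{\T^d}\psi(0)U_r(0)^2+\int_{Q_T}\big(\partial_t\psi\,U_r^2+2\psi\,U_r\Delta_NW_r+\psi\,\Gamma_r\big)+M_r .
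\]
Here $M_r$ is the terminal value of a martingale started from $0$, and
\[
\Gamma_r=N^2\sum_{x,e}g(\eta^N(N^2t,x))\,\theta_{x,e}^2,\qquad
\theta_{x,e}=N^{-d}\Big[h_r\Big(\cdot-\frac{x+e}N\Big)-h_r\Big(\cdot-\frac xN\Big)\Big].
\]
By \eqref{eq:heat},
\begin{equation}\label{eq:theta}
|\theta_{x,e}|\le CN^{-d-1}r^{-1/2}h_{2r}(\cdot-x/N),
\end{equation}
and therefore $\Gamma_r\le CN^{-d}r^{-1-d/2}W_{2r}$. We combine these relations, using $\lambda U_r\le W_r$, \eqref{eq:heat} and \eqref{eq:global}. For $N^{-2}\le r\le R$ we obtain
\begin{multline}\label{eq:diff}
-J'(r)\le C_1\Big(\frac1{\ep^2}+\frac1{\ep\sqrt r}+\frac1{N^2r^2}\Big)J(2r)\\
+Ce^{-t_0/\ep^2}+CN^{-d}r^{-1-d/2}\gamma^N(Q_T)+M_r,
\end{multline}
where $C_1$ depends only on $d$ and $\lambda$.

\medskip
\noindent\emph{Step 2: the martingale.} A particle can leave $x$ only if this site is occupied. In that case \eqref{eq:theta} gives $|\theta_{x,e}|\le CU_{2r}$. The corresponding jump of $\int\psi U_r^2$ is thus at most
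\[
C\int_{\T^d}|\theta_{x,e}|\,U_{2r}\le CN^{-d-1}r^{-1/2}\,U_{4r}(x/N).
\]
Conservation of mass gives $U_{4r}\le Cr^{-d/2}$, and we have $\int U_{4r}\,\dd\gamma^N=\int_{Q_T}U_{2r}W_{2r}$. By \eqref{eq:global},
\[
\E M_r^2\le CN^{-d}r^{-1}\,\E\int_{Q_T}U_{4r}^2\,\dd\gamma^N\le Cr^{-1}(N^2r)^{-d/2}.
\]
By dominated convergence, $\int_{N^{-2}}^R\E|M_r|\,\dd r\to0$ as $N\to\infty$.

\medskip
\noindent\emph{Step 3: passage to the limit.} Fix $k\ge1$ and a continuous function $\Theta$ with values in $[0,1]$. Write $\Theta^N=\Theta(\Xi^N)$ and, for $N$ large,
\[
J^*=\sup_{R\le r\le2R}J(r),\qquad \Sigma=\sup_{kN^{-2}\le r\le2R}\E[\Theta^NJ(r)]<\infty .
\]
We multiply \eqref{eq:diff} by $\Theta^N$, integrate between any $r\in[kN^{-2},R]$ and $R$, and take expectations. This yields
\[
\Sigma\le C_0(\delta+k^{-1})\,\Sigma+\E\big[\Theta^N(J^*+Ce^{-t_0/\ep^2})\big]+Ck^{-d/2}+o(1)
\]
as $N\to\infty$, with $C_0=C_0(d,\lambda)$. From now on $C_0\delta<1$. For $k$ large we can absorb the first term, and we get
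\begin{multline}\label{eq:absorb}
\big(1-C_0\delta-C_0k^{-1}\big)\,\E[\Theta^NJ(kN^{-2})]\\
\le\E\big[\Theta^N(J^*+Ce^{-t_0/\ep^2})\big]+Ck^{-d/2}+o(1).
\end{multline}

The variable $J^*$ is a functional of $\Xi^N$. This functional is continuous at each $(\pi,\gamma)$ for which $\pi$ is a continuous path. Since $R$ is fixed, $J^*$ is bounded by a constant times $\gamma^N(Q_T)$. We may therefore pass to the limit in the right-hand side.

For the left-hand side, set $b_k(y)=\inf_{o\in[0,1]^d}H_k(o-y)$. Then
\[
\E[\Theta^NJ(kN^{-2})]\ge T\,\E\Big[\Theta^N\psi(Z)\sum_{y\in\Z^d}b_k(y)\zeta_i^N(y)\sum_{y'\in\Z^d}b_k(y')g_i(\zeta^N(y'))\Big].
\]
We let $N\to\infty$ by Fatou's lemma. As $k\to\infty$, we have $\sum_yb_k(y)\to1$ and $\sum_y|b_k(y+e)-b_k(y)|\to0$. By the mean ergodic theorem and \eqref{eq:erg}, the two sums, evaluated at $\zeta$, converge in $\mathrm L^1$ to $\hat\rho_i$ and $\Phi_i(\hat\rho)$. A second use of Fatou's lemma gives
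\[
\liminf_{k\to\infty}\liminf_{N\to\infty}\E[\Theta^NJ(kN^{-2})]\ge\E\Big[\Theta(\Xi)\int_{Q_T}\psi\,q\Big].
\]
Since $\Theta$ is arbitrary, \eqref{eq:absorb} implies that almost surely
\begin{equation}\label{eq:local}
(1-C_0\delta)\int_{Q_T}\psi\,q\le\sup_{R\le r\le2R}\int_{Q_T}\psi\,(h_r*u)(h_r*w)+Ce^{-t_0/\ep^2}.
\end{equation}
In particular $q\in\mathrm L^1(Q_T)$. Outside a single null set, \eqref{eq:local} holds for all rational $\ep$, $\delta$ and $z_0$, and then for all $z_0$ by continuity. We fix such a realization.

\medskip
\noindent\emph{Step 4: localization.} We extend $u$, $w$ and $q$ periodically in $x$, and by zero outside $[0,T]$. Almost every $z_0$ has $0<t_0<T$ and is a Lebesgue point of the three functions with respect to parabolic cylinders. Fix such a point, and let $\bar u,\bar w,\bar q$ be the values there. Set $u^\ep(s,y)=u(t_0+\ep^2s,x_0+\ep y)$, and define $w^\ep$ and $q^\ep$ likewise. Let $\chi(s,y)=e^{-|s|-|y|}$.

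The averages of $|u-\bar u|+|w-\bar w|+|q-\bar q|$ over the cylinders centred at $z_0$ are bounded, and they tend to zero with the radius. Hence
\[
\sigma_\ep:=\int_{\R^{1+d}}\big(|u^\ep-\bar u|+|w^\ep-\bar w|+|q^\ep-\bar q|\big)\chi^{1/4}\longrightarrow0\qquad(\ep\to0).
\]
By \eqref{eq:uw}, $\partial_su^\ep=\Delta w^\ep$ on the rescaled time interval $A_\ep$. Let $r\in[\delta^2,2\delta^2]$ and let $\ep$ be small. For a.e.\ $s\in A_\ep$, choose a unit interval $A\subset A_\ep$ containing $s$. Since $\Delta H_r$ has zero integral,
\begin{align*}
|H_r*u^\ep(s,y)-\bar u|&\le\int_A\big(H_r*|u^\ep-\bar u|+|\Delta H_r|*|w^\ep-\bar w|\big)(s',y)\,\dd s'\\
&\le C_\delta\,\sigma_\ep\,\chi(s,y)^{-1/4}.
\end{align*}
We also have $\int\chi^{3/4}\,H_r*|w^\ep-\bar w|\le C\sigma_\ep$. It follows that
\[
\limsup_{\ep\to0}\ \sup_{\delta^2\le r\le2\delta^2}\int_{A_\ep\times\R^d}\chi\,(H_r*u^\ep)(H_r*w^\ep)\le\bar u\,\bar w\int\chi .
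\]
We divide \eqref{eq:local} by $\ep^{d+2}$ and let $\ep\to0$, which gives $(1-C_0\delta)\bar q\le\bar u\,\bar w$. Letting $\delta\to0$ ends the proof.
\end{proof}

\subsection{From the particles to the cross-diffusion system}
\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
We take the map $\Phi$ of Theorem~\ref{thm:stat}. Tightness was proved in Subsection~\ref{subsec:lim}. By Lemmas~\ref{lem:key} and~\ref{lem:dirac}, almost surely $\mu_z=\delta_{u(z)}$ for a.e.\ $z$. Thus $w_i=\Phi_i(u)$, and $u_i\Phi_i(u)=q_i$ is integrable. Equation \eqref{eq:uw} is then \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness and the SKT fluxes}
We first record two bounds for the rates \eqref{eq:skt}. Let $n=\eta(0)$ under $\nu_\rho$. The Cauchy--Schwarz inequality gives $\Phi_i^2\le\E[n_ig_i(n)]\,\E[p_i(n)]$. Together with \eqref{eq:sum} and Jensen's inequality, this yields
\begin{equation}\label{eq:sktbound}
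d_i\rho_i+a_{ii}\rho_i^2\le\Phi_i(\rho)\le(1+\rho_i)\,p_i(\rho).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:lln}]
We claim that for each $i$ there is $m_i\ge1$ such that every weak solution satisfies
\begin{equation}\label{eq:integr}
u_i\in\mathrm L^{m_i+1}(Q_T),\qquad\Phi_i(u)\in\mathrm L^{(m_i+1)/m_i}(Q_T).
\end{equation}
Let us first check that this implies uniqueness. Take two weak solutions $u,v$ with $u_j=v_j$ for $j<i$. Set $D=u_i-v_i$ and $F=\Phi_i(u)-\Phi_i(v)$. Then $\partial_tD=\Delta F$, and $D$ has zero mean and zero initial value. Therefore
\[
\frac12\|h_r*D(T)\|_{\dot{\mathrm H}^{-1}}^2+\int_{Q_T}(h_r*D)(h_r*F)=0.
\]
The exponents in \eqref{eq:integr} are conjugate, so letting $r\to0$ gives $\int DF\le0$. By \eqref{eq:mono}, $D=0$.

In case (a), Jensen's inequality gives $\Phi_i(\rho)\ge c\rho_i^m$. By \eqref{eq:sum}, the moment $Y=\nu_\rho[(1+|\eta(0)|)^{m+1}]$ is finite and satisfies $Y\le C(1+|\rho|)Y^{m/(m+1)}$. Hence $\Phi_i(\rho)\le C(1+|\rho|)^m$. Since $u_j\Phi_j(u)$ is integrable for all $j$, \eqref{eq:integr} holds with $m_i=m$.

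In case (b), the first species alone falls under case (a), so $u_1$ is unique. Let $M$ be an integer with $u_1^0\le M$. There are configurations with at most $M$ particles per site whose limiting profile is $u_1^0$. With the same clocks, the one-species chain started from them stays below the chain started from $M$ particles at each site. By Theorem~\ref{thm:hydro} and uniqueness, these two chains converge to $u_1$ and to $M$. So $u_1\le M$. Now \eqref{eq:sktbound} gives \eqref{eq:integr} for $i=2$, with $m_2=1$ if $a_{22}=0$ and $m_2=2$ otherwise.

In both cases the limit in Theorem~\ref{thm:hydro} is a deterministic continuous path, which gives the convergence of $\pi^N$. For \eqref{eq:loceq}, let $f^\ell$ be the average of the translates of $f$ over $\Lambda_\ell$. The mean distance between the two sides of \eqref{eq:loceq} is at most
\[
T\|\ffi\|_\infty\,\E\big|f^\ell(\zeta^N)-\nu_{u(Z)}[f]\big|+o(1).
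\]
Along the subsequences of Subsection~\ref{subsec:lim}, this expectation tends to $\E|f^\ell(\zeta)-\nu_{u(Z)}[f]|$. To see this, approximate $z\mapsto\nu_{u(z)}[f]$ in $\mathrm L^1$ by continuous functions. Since $\hat\rho=u(Z)$, the limit tends to zero as $\ell\to\infty$, by \eqref{eq:erg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:skt}]
Let $n=\eta(0)$ in the stationary state of density $K\rho$, and set $X=n-K\rho$. The bound \eqref{eq:sktbound}, applied with the coefficients $a_{ij}/K$, gives $\Phi_i^K(K\rho)\le CK$. By \eqref{eq:sum}, $X$ is square integrable and $\E[X_i\,n_ip_i(n/K)]\le CK$. We insert the decomposition
\[
n_i\,p_i(n/K)=K\rho_i\,p_i(\rho)+X_i\,p_i(n/K)+\rho_i\sum_{j\le i}a_{ij}X_j ,
\]
and obtain
\[
d_i\,\E X_i^2\le CK+C\sum_{j<i}\E|X_iX_j|.
\]
By induction on $i$, $\E X_i^2\le CK$. Taking the mean of the same decomposition, we conclude that
\[
\Phi_i^K(K\rho)=K\rho_i\,p_i(\rho)+K^{-1}\sum_{j\le i}a_{ij}\E[X_iX_j]=K\rho_i\,p_i(\rho)+O(1).\qedhere
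\]
\end{proof}

\section{Comments}\label{sec:com}
\subsection{The fully coupled case}
Lemma~\ref{lem:dual} and the computations of Lemma~\ref{lem:key} concern one species at a time, and they do not depend on how the species are coupled. The essential use of the triangular structure is in Proposition~\ref{propo:comp}. When two species influence each other, a discrepancy in one of them creates discrepancies in the other, and conversely. Their density need no longer decrease. We do not know the answer to the following question.

\begin{question}
Let $I=2$ and $g_i(n)=n_i(d_i+a_{i1}n_1+a_{i2}n_2)$, with arbitrary positive coefficients. Is a stationary solution determined in law by its density?
\end{question}

\subsection{Perspectives}
Outside the cases of Corollary~\ref{cor:lln}, we identify the limit points but do not prove that there is only one. The obstacle is that $u_i$ and $\Phi_i(u)$ may fail to lie in dual Lebesgue spaces. It is related to the uniqueness problem for integrable diffusion coefficients raised in \cite{moussa}. We also prove only that $\Phi_i$ is continuous in the previous densities. Further regularity would be the natural first step towards a law of large numbers with competitive reaction terms.

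\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:lim}]
Let $\omega^k$ be the clocks of $\eta^k$, and let $\alpha^k\subset\omega^k$ be the set of active points. For a recentred chain, we let the clocks run over all of $\R$. Outside the original time interval we freeze the configuration and declare all points inactive. The endpoints of this interval tend to $\mp\infty$ in probability. On any fixed finite set of sites, the periodic extension of the clocks has the required Poisson law for $k$ large.

Call \emph{window} a set $\Lambda_\ell\times[-\ell,\ell]$ of sites and times, with $\ell$ an integer. By the compensation formula, the mean number of active points in a window with mark larger than $V$ is at most
\[
C_\ell\sum_i\E\big(g_i(\eta^k(0,0))-V\big)^+ .
\]
This is bounded for $V=0$, and it tends to zero as $V\to\infty$, uniformly in $k$. Hence $(\eta^k(0,\cdot),\omega^k,\alpha^k)$ is tight. Here $\omega^k$ carries the vague topology, and $\alpha^k$ is tested against bounded continuous functions supported in a window, with no restriction on the marks.

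By Skorokhod's theorem we may assume that a subsequence converges almost surely to some $(\eta(0,\cdot),\omega,\alpha)$, and that the endpoints diverge almost surely. Then $\omega$ is Poisson, $\alpha\subset\omega$, and $\alpha$ is finite in each window. Almost surely, the times of $\omega$ are distinct and are not integers, and no mark belongs to the countable set $\bigcup_ig_i(\N^I)$.

Define $\eta$ from $\eta(0,\cdot)$ by performing the jumps listed in $\alpha$ forwards in time, and undoing them backwards in time. In each window and for $k$ large, the points of $\alpha^k$ are in bijection with those of $\alpha$, converge to them, and occur in the same order. Thus, at each site, $\eta$ takes locally the same successive values as $\eta^k$. In particular it is $\N^I$-valued.

Let $p=(i,x,e,s,v)\in\omega$, and let $p^k=(i,x,e,s^k,v^k)\in\omega^k$ be the points converging to $p$. For $k$ large we have $\eta^k(s^k-,x)=\eta(s-,x)$, and $p^k\in\alpha^k$ if and only if $p\in\alpha$. Since $v\notin g_i(\N^I)$, it follows that $p\in\alpha$ if and only if $v\le g_i(\eta(s-,x))$. This is (iii).

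A given time is almost surely not a time of $\omega$. So the finite-dimensional marginals of $\eta^k$ converge jointly with $\omega^k$, and (ii) passes to the limit. The laws of $(\eta^k,\omega^k)$ are invariant under space shifts. A time shift by $s$ leaves them unchanged for stationary solutions, and changes them by $O(|s|/S_k)$ in total variation for recentred chains. The limit is therefore shift invariant. Finally, the rates are integrable by Fatou's lemma, which completes (i).
\end{proof}

\end{document}
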